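\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
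\newcommand{\FF}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\begin{document}

\title{Real Elements and Primitive Symmetric Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend a theorem of Sch\"utzenberger on symmetric designs to real automorphisms, and apply it to the problem of determining the point-primitive symmetric designs. Suppose that the order of the design is not a square and that the group has even order. Using the Classification of Finite Simple Groups, we prove that, up to complements, the design is a projective space or the $11$-point biplane, unless the group lies in one explicit family of product type. That family cannot occur if the order is free of ninth powers, so the result is complete for designs of prime order. We do not assume flag-transitivity, and $\lambda$ is arbitrary. The proof rests on the existence of real derangements of coprime orders in most primitive groups of odd degree.
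\end{abstract}

\maketitle

\section{Introduction}

A theorem of M.~P.~Sch\"utzenberger \cite{Sc} says that a symmetric design with an even number of points has square order. Our starting point is a version of this theorem in which the identity is replaced by any real automorphism.

We first fix some notation. A symmetric $(v,k,\lambda)$ design $\cD$ has a set $X$ of $v$ points and a set $Y$ of $v$ blocks. Each block has $k$ points, and any two points lie in $\lambda$ blocks. We always assume that $1<k<v-1$. The {\sl order} of $\cD$ is $n=k-\lambda$; the complementary design has the same order and the same automorphisms. The incidence matrix $A\colon \QQ X\to \QQ Y$ commutes with automorphisms, and
$$A^{\top}A=nI+\lambda J,$$
where $J$ is the all-one matrix. Thus $A$ is invertible, and $\Aut(\cD)$ has the same permutation character $\pi$ on points and on blocks. An element $g$ of a group is {\sl real} if it is conjugate to $g^{-1}$, and {\sl rational} if it is conjugate to all generators of $\langle g\rangle$. A {\sl derangement} is a permutation without fixed points.

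\begin{thmA}
Let $\cD$ be a symmetric design of order $n$, and let $g$ be a real element of $\Aut(\cD)$ that fixes an even number of points. Then every prime dividing $n$ to an odd power divides the order of $g$.
\end{thmA}

\begin{proof}
Suppose that $p$ divides $n$ to an odd power and does not divide the order of $g$. Since $\det(A)^2=k^2n^{v-1}$, we have that $v$ is odd. Let $R$ be the unramified extension of the $p$-adic integers $\ZZ_p$ generated by the eigenvalues of $g$. Then $RX$ and $RY$ are the direct sums of their $g$-eigenspaces $X_\xi$ and $Y_\xi$, of rank $m_\xi$, say.

Let $y$ invert $g$. The standard bilinear form pairs $X_\xi$ perfectly with $X_{\xi^{-1}}=yX_\xi$. So $(u,w)\mapsto (u,yw)$ is a unimodular form on $X_\xi$, and likewise on $Y_\xi$. If $\xi\neq1$, then $JX_\xi=0$, and so $A\colon X_\xi\to Y_\xi$ multiplies this form by $n$. Taking determinants, $n^{m_\xi}$ is a unit times a square in $R$, whence $m_\xi$ is even. Therefore
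$$\pi(g)-v=\sum_{\xi\ne1}m_\xi(\xi-1)$$
is twice an algebraic integer, and $\pi(g)$ is odd.
\end{proof}

The case $g=1$ is Sch\"utzenberger's theorem. The prime in Theorem A can really intervene: for $p$ odd, an elation of $\PG(2,p)$ is real of order $p$ and fixes $p+1$ points. Parity arguments of this kind go back to Hughes \cite{Hu}, and Theorem A is close to what Lander obtains from self-dual codes in \cite[Chapter 3]{La}. What is new here is the use we make of it.

\medskip

Determining the symmetric designs with a point-primitive group of automorphisms is a long-standing open problem. Our main result, whose proof needs the Classification of Finite Simple Groups, deals with the designs of non-square order.

\begin{thmB}
Let $\cD$ be a symmetric design whose order $n$ is not a square, and let $G\le\Aut(\cD)$ be a point-primitive group of even order. Then, after replacing $\cD$ by its complement if necessary, one of the following holds.
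\begin{enumerate}
\item $\cD$ is the design of points and hyperplanes of $\PG(d-1,q)$, where $d\ge3$ is odd and $q$ is not a square, and $\PSL_d(q)\le G\le {\rm P\Gamma L}_d(q)$.
\item $\cD$ is the $(11,5,2)$ biplane and $G=\PSL_2(11)$.
\item $G$ has socle $\PSL_2(q)^t$, with $t\ge4$, in product action of degree $v=(q(q-1)/2)^t$. Here $q=2p^h+1$ for a prime $p\equiv1\pmod4$, and $n/p$ is a square divisible by $p^{2ht}$.
\end{enumerate}
\end{thmB}

We know of no design as in (iii), but we have not been able to exclude this family. Nor do we classify the designs with a primitive group of odd order. Such a group is solvable, so the design comes from a difference set in an elementary abelian group, as the Paley designs do.

The other hypotheses are needed. The $(15,7,3)$ design for $\Alt_7$ and the $(176,50,14)$ design for $HS$ are primitive of square order. There is a non-classical Gordon--Mills--Welch design with $511$ points and order $128$ on which $\GL_3(8)$ is transitive but imprimitive (see \cite{K3}).

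\medskip

Much has been written on this problem. Kantor solved it for $2$-transitive groups \cite{K1} and, apart from Frobenius groups of prime degree, for projective planes \cite{K2}. Dempwolff \cite{De} treated primitive groups of rank $3$, and the range $v\le2500$ was searched by computer in \cite{BGMV}. Most other results assume flag-transitivity together with a condition on the parameters; see \cite{ABDM} for $\lambda$ prime and \cite{LSZ} for $\gcd(k,\lambda)$ prime. The closest to ours is due to Lu and Zhou \cite{LZ}, who classified the symmetric designs of prime order with a flag-transitive almost simple group.

\medskip

Our method comes from Guralnick and Navarro \cite{GN}. They noticed that, modulo $2$, the value of a permutation character on a real element depends only on the real constituents of odd multiplicity. They then determined the primitive groups in which every real element has a fixed point. In a design of non-square order, the incidence matrix forces a similar parity condition, but only away from a prime that we do not control. One real derangement is therefore not enough, and we need the following result. (Our conventions on isomorphic simple groups are given in Section \ref{sec:prim}.)

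\begin{thmC}
Let $T$ be the socle of an almost simple primitive group on a set $\Delta$ of odd cardinality, and let $M$ be a point stabilizer in $T$. Then $T$ contains two real derangements of coprime orders, or a rational derangement of odd prime order, except possibly in the following cases.
\begin{enumerate}
\item $M$ is parabolic, and either $T$ is of Lie type in characteristic $2$ or $T=\PSL_d(q)$ with $d\ge3$.
\item $T=\Alt_m$ with $m=7$ or $m\ge9$, acting on $j$-subsets, where $j<m/2$.
\item $T=\PSL_d(q)$ or $\PSU_d(q)$ with $dq$ odd, and $M$ is the stabilizer of a $1$-space and a complementary hyperplane (orthogonal to it in the unitary case).
\item $T=\POm^\pm_d(q)$ with $q$ odd, $d\ge 6$ and $d\equiv2\pmod4$, and $M$ is the stabilizer of a nonsingular $1$-space.
\item $T=\PSL_2(q)$ with $q\ge11$ and $q\equiv3\pmod4$, and $M$ is dihedral of order $q+1$.
\item $M$ is maximal in $T$, and either $T=\PSL_2(11)$ or $M_{11}$ with $|\Delta|=11$, or $T=M_{22}$ or $M_{23}$.
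\end{enumerate}
\end{thmC}

In Theorem B(iii), the prime $p$ divides $v$ and $p^9$ divides $n$. So we obtain a complete answer under any of several mild hypotheses.

\begin{corD}
In the situation of Theorem B, suppose that $G$ is almost simple, or that $\gcd(v,n)=1$, or that $n$ is not divisible by the ninth power of a prime. Then {\rm(i)} or {\rm(ii)} holds. In particular, a symmetric design of prime order $n$ with a point-primitive group of even order is $\PG(2,n)$, the $(11,5,2)$ biplane, or the complement of one of these.
\end{corD}

\section{Primitive Groups and Real Derangements}\label{sec:prim}

In this section we prove Theorem C. We regard $\Alt_5$, $\Alt_8$, $\PSL_2(7)$, $\PSp_4(3)$ and ${}^2G_2(3)'$ as groups of Lie type in characteristic $2$. We regard $\Alt_6$ as alternating, $G_2(2)'$ as $\PSU_3(3)$, and ${}^2F_4(2)'$ as sporadic. The defining characteristic is always denoted by $\ell$. A {\sl subfield subgroup} will mean one over $\FF_{q_0}$, where $q=q_0^c$ and $c$ is an odd prime.

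We use the following theorem of Liebeck and Saxl \cite{LS} and Kantor \cite{K2}. See also \cite{Ma} for the classical groups.

\begin{thm}\label{odd}
A primitive group of odd degree is affine, or else its socle is $T^t$, acting coordinatewise on $\Delta^t$, where $t\ge1$ and $T$ is the socle of an almost simple primitive group on $\Delta$. In the second case, let $M$ be the stabilizer in $T$ of a point of $\Delta$.
\begin{enumerate}[\upshape(a)]
\item If $T=\Alt_m$ with $m=7$ or $m\ge9$, then $M$ is the stabilizer of a subset or of a partition into equal parts, or $m=7$ and $M=\PSL_3(2)$.
\item If $T$ is of Lie type in characteristic $2$, then $M$ is parabolic.
\item Let $T$ be classical over $\FF_q$, with $q$ odd. If $T=\POm_8^+(q)$, assume that $M$ is maximal in $T$. Then, up to automorphisms, $M$ is one of the following:
\begin{itemize}
\item a subfield subgroup;
\item the stabilizer of a subspace, or of a decomposition into summands of equal dimension (unless $T$ is linear, the subspace is nondegenerate and the decomposition is orthogonal);
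\item the stabilizer of a complementary or nested pair of subspaces, with $T$ linear;
\item a dihedral group, $\Alt_4$, $\Sym_4$, $\Alt_5$ or $\PGL_2(\sqrt q)$ in $\PSL_2(q)$;
\item $M_{10}$ in $\PSU_3(5)$, $\Omega_7(2)$ in $\Omega_7(q)$, or $\Omega_8^+(2)$ in $\POm_8^+(q)$;
\item in $\Omega_5(q)$ or $\POm_6^\pm(q)$ with $q$ prime, the stabilizer of an orthogonal decomposition into $1$-spaces;
\item in $\POm_6^\pm(q)$, the stabilizer of a nonsingular $1$-space.
\end{itemize}
\item Let $T$ be exceptional over $\FF_q$, with $q$ odd, and assume that $M$ is maximal in $T$. Then $M$ is a subfield subgroup or has one of the following types.
\end{enumerate}
\begin{center}\small\upshape
\begin{tabular}{l|l}
${}^2G_2(q)$ & $2\times\PSL_2(q)$,\ \ $(2^2\times D_{(q+1)/2}).3$\\
$G_2(q)$ & $A_1(q)^2$,\ \ $A_2^\pm(q)$;\ \ $G_2(2)$,\ $2^3.\PSL_3(2)$ ($q$ prime, $q\equiv\pm3\bmod 8$)\\
${}^3D_4(q)$ & $G_2(q)$,\ \ $A_1(q)A_1(q^3)$,\ \ $A_2^\pm(q)\times(q^2\pm q+1)$\\
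$F_4(q)$ & $B_4(q)$,\ \ $D_4(q)$\\
$E_6^\epsilon(q)$ & $D_5$-parabolic ($\epsilon=+$),\ \ $D_5^\epsilon(q)\times(q-\epsilon)$,\ \ $D_4(q)\times(q-\epsilon)^2$,\ \ $(q-\epsilon)^6$\\
$E_7(q)$ & $A_1(q)D_6(q)$,\ \ $A_1(q)^3D_4(q)$,\ \ $A_1(q)^7$,\ \ $(q\pm1)^7$\\
$E_8(q)$ & $D_8(q)$,\ \ $D_4(q)^2$,\ \ $A_1(q)^8$,\ \ $(q\pm1)^8$
\end{tabular}
\end{center}
\end{thm}

Call a subgroup $K$ of $T$ {\sl obstructed} if the action of $T$ on the cosets of $K$ has two real derangements of coprime orders or a rational derangement of odd prime order. A subgroup of an obstructed subgroup is obstructed. So, whenever convenient, it suffices to treat the maximal subgroups of $T$ of odd index.

\begin{lem}\label{spor}
Theorem C holds for alternating and sporadic groups.
\end{lem}

\begin{proof}
A proper subgroup of odd index in $\Alt_6$ lies in some $\Sym_4$, and so misses one of the two rational classes of elements of order $3$. The subgroup $\PSL_3(2)$ of $\Alt_7$ misses the $5$-cycles, which are rational.

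Suppose that $M$ is the stabilizer in $\Alt_m$ of a partition into parts of size $a$. The index is divisible by $\binom{2a-1}{a-1}$, so $a$ is a power of $2$. Thus $m$ is even and $m\ge10$. The cycles of lengths $m-3$ and $m-5$ are real and have coprime orders. Suppose that one of them preserves the partition. A part containing a fixed letter is invariant, and is too small to contain the long cycle as well. So the $3$ or $5$ fixed letters form a union of parts, which is impossible since $a$ is even.

For the sporadic groups, the maximal subgroups $K$ of odd index are known; see \cite{As} and \cite{At}. Apart from those in Theorem C(vi), each $K$ misses a rational class of elements of order $r$, for one of the primes $r$ below.
\begin{center}\small
\begin{tabular}{l|l@{\qquad}l|l}
$T$ & $r$ & $T$ & $r$\\ \hline
$M_{11}, M_{12}, HS, McL, Co_2, Co_3$ & $5$ & $\mathbb B,\ \mathbb M$ & $19$\\
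$J_2, Suz$ & $7$ & $J_4$ & $29$\\
$M_{24}, J_1, HN, O'N$ & $11$ & $He$ & $5$ or $7$\\
$Co_1, Th, Ru$ & $13$ & $Fi_{22}$ & $3$ or $7$\\
$Fi_{23}, Fi_{24}'$ & $17$ & ${}^2F_4(2)'$ & $3$ or $5$
\end{tabular}
\end{center}
In each case either $r\nmid|K|$, or $K$ has a single class of subgroups of order $r$ while $T$ has at least two rational classes of that order. In $J_3$ the elements of orders $9$ and $17$ are real and lie in no such $K$. The same holds for the elements of orders $31$ and $37$ in $Ly$. Finally, $M_{22}.2$ has no novelty maximal subgroups, and $M_{11}$ and $M_{23}$ have no outer automorphisms.
\end{proof}

For the rest of this section $q$ is odd. For $e\ge3$, let $r_e$ be a primitive prime divisor of $q^e-1$. It exists by Zsigmondy's theorem, and $r_e\equiv1\pmod e$. We also use that all semisimple elements are real when the Weyl group of the underlying algebraic group contains $-1$ \cite[Proposition 3.1]{TZ}. This applies to $\Sp_{2j}(q)$, $\Omega_{2j+1}(q)$, $\Omega^\pm_{4j}(q)$, and the exceptional groups other than $E_6^\pm(q)$.

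\begin{lem}\label{exc}
Subfield subgroups are obstructed. If $T$ is exceptional, then every proper subgroup of odd index is obstructed.
\end{lem}

\begin{proof}
In ${}^2G_2(q)$ there are real elements of the coprime orders $q\pm\sqrt{3q}+1$. These numbers are prime to the orders of the two subgroups in the table, and they exceed the element orders of a subfield subgroup. So assume that $T\neq{}^2G_2(q)$.

Let $K$ be a subfield subgroup, with $q=q_0^c$. Let $r$ be a primitive prime divisor of $q_0^c-1$ or of $q_0^{2c}-1$, so that $r\ge7$. In a long root subgroup $\SL_2(q)$, take $x$ with eigenvalues $\xi^{\pm1}$ of order $r$. Then $x$ is real. On the Lie algebra of the adjoint group, the nontrivial eigenvalues of $x$ are $\xi^{\pm2}$, with multiplicity one, and $\xi^{\pm1}$, with even multiplicity. Elements of $K$ have characteristic polynomial over $\FF_{q_0}$ on this module. So if $x$ has a conjugate in $K$, then $\xi^{2q_0}=\xi^{\pm2}$ and $r$ divides $q_0^2-1$, a contradiction. The two choices of $r$ show that $K$ is obstructed.

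Now let $K$ be in the table. For $E_8(q)$, the primes $r_{24}$ and $r_{30}$ do not divide $|K|$. For $E_7(q)$, the same is true of $r_{14}$ and $r_{18}$.

For ${}^3D_4(q)$, $F_4(q)$ and $E_6^\pm(q)$, the prime $r_{12}$ does not divide $|K|$. In $E_6^\pm(q)$ we take all our elements inside $F_4(q)$, so that they are real. If $K$ has type $A_2^+(q)\times(q^2+q+1)$, then $r_6\nmid|K|$. In all other cases a Sylow $r_3$-subgroup of $K$ is cyclic, so it suffices to find two non-conjugate subgroups of order $r_3$. In ${}^3D_4(q)$, take one in each factor of $\SL_3(q)\circ(q^2+q+1)$; only the second centralizes a nontrivial unipotent element. In $F_4(q)$, take one in a long root $\SL_3(q)$ and one in a short root $\SL_3(q)$. Their fixed spaces on the $27$-dimensional module for $E_6$ have dimensions $9$ and $3$.

Finally, let $T=G_2(q)$. The regular unipotent elements form one or three classes, so one of them, say $u$, is real. It has a single Jordan block on the $7$-dimensional module, which is decomposable for the subgroups of types $A_1(q)^2$ and $A_2^\pm(q)$. The other two subgroups have element orders in $\{1,2,3,4,6,7,8,12\}$, while $u$ then has order $9$, $25$ or $q\ge11$. So $u$ is a derangement. A second one is an element of order $r_6$ if $K$ has type $A_2^+(q)$, and of order $q^2+q+1$ otherwise.
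\end{proof}

For the classical groups we need some elements of $\Sp_{2j}(q)$ and $\Omega_{2j}^\pm(q)$. We extend them by the identity to larger spaces.
\begin{itemize}
\item For $j\ge2$, the element $x_j$ has order $r_{2j}$. It is irreducible on a $2j$-space, which has minus type in the orthogonal case.
\item For $j\ge3$, the element $y_j\in\GL_j(q)$ has order $r_j$. For $j\ge2$, the element $w_j\in\GL_j(q)$ is the square of a Singer cycle. Both act on a sum of two dual totally singular $j$-spaces.
\end{itemize}
None of these has an eigenvalue in $\FF_q$ on its $2j$-space. The two $j$-spaces are irreducible and non-isomorphic for $y_j$ if $j$ is odd. The same holds for $w_j$ if $j\ge3$ or $q\ge5$, since then $(q^j-1)/2>q^{j-1}+1$. In these cases the $2j$-space has no proper nonzero invariant nondegenerate subspace.

We also need a unipotent element $u_0$ of $\Omega_d^\pm(q)$ when $d\ge 6$ and $d\equiv2\pmod4$. Write the natural module as an orthogonal sum of two subspaces of dimension $d/2$. They are similar, so we may identify their orthogonal groups. Let $u_0=(u,u)$, where $u$ is regular unipotent in $\SO_{d/2}(q)$. If $g\in\SO_{d/2}(q)$ inverts $u$, then $(g,g)$ has trivial spinor norm, so $u_0$ is real. It has two Jordan blocks of size $d/2$. Hence its proper nonzero invariant nondegenerate subspaces all have dimension $d/2$.

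\begin{lem}\label{class}
Theorem C holds for classical groups in odd characteristic.
\end{lem}

\begin{proof}
By Lemma \ref{exc} we may ignore subfield subgroups. If $T=\POm_8^+(q)$, we replace $M$ by a maximal subgroup of $T$.

First let $T=\PSL_2(q)$, where $q\ge11$ by our conventions. There are real elements of the coprime orders $(q\pm1)/2$. If $M$ is not dihedral, then it has no elements of these orders, unless $q=11$ and $M=\Alt_5$. If $M$ is dihedral, then either we are in case (v), or $q\equiv1\pmod 4$ and $|M|=q-1$. In the latter case the elements of orders $(q+1)/2$ and $\ell$ are real derangements.

The group $\PSU_3(5)$ has four rational classes of elements of order $5$, and $M_{10}$ meets only one. The group $\Omega_7(q)\le\POm_8^+(q)$ has real elements of the coprime orders $(q^3\pm1)/2$. These are not element orders of $\Omega_8^+(2)$, whose elements have order at most $12$ or equal to $15$. This deals with $\Omega_7(2)$ and $\Omega_8^+(2)$.

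Now let $V$ be the natural module, of dimension $d$. Suppose that $x$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_b$. If $x$ has prime order greater than $b$, then it fixes every summand. If $x$ is unipotent, then the sum of an orbit of length greater than $1$ is an induced module, so its Jordan blocks have sizes divisible by $\ell$. Thus Jordan blocks of size prime to $\ell$ come from fixed summands.

A long root element has a Jordan block of size $2$. It is rational in the linear and unitary groups with $d\ge3$, and in the orthogonal groups with $d\ge6$. It preserves no decomposition into $1$-spaces. In the orthogonal case it preserves no orthogonal decomposition into summands of dimension at most $3$, since their unipotent isometries have no blocks of size $2$. For the decomposition into $1$-spaces in $\Omega_5(q)$ we have $\ell\ge5$. Here we use instead a transvection of the Levi subgroup $\GL_2(q)$ of $\Sp_4(q)$, which is rational and has blocks of sizes $3,1,1$ on $V$. So all these stabilizers are obstructed.

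\medskip\noindent{\sl Linear and unitary groups.}
We may assume that $M$ is the stabilizer of a decomposition into $b\ge2$ summands, possibly of two different dimensions. If the dimensions are $1$ and $d-1$, then $|\Delta|\equiv d\pmod2$, and we are in case (iii). So assume that all summands have dimension at least $2$.

Let $u$ be unipotent with blocks of sizes $d-1$ and $1$. Its centralizer in the general linear or unitary group contains elements of every determinant, so $u$ is real in $T$. If $u$ permutes the summands, then the block of size $1$ comes from a fixed summand. This summand has dimension at least $2$, so it is all of $V$. Hence $u$ is a derangement.

Let $m=\lfloor d/2\rfloor$. Take $s=y_m$ if $T$ is unitary and $m$ is odd, and $s=x_m$ otherwise. Then $s$ lies in $\Sp_{2m}(q)$, so it is real, and it has prime order greater than $b$. In the linear case $s$ is irreducible on its $2m$-space. In the unitary case that space is a sum of two non-isomorphic irreducible totally isotropic subspaces. Either way $s$ fixes no summand, so it is a derangement.

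\medskip\noindent{\sl Symplectic groups.}
Let $d=2m\ge4$, with $q\ge5$ if $m=2$. The element $x_m$ is a derangement. If $M$ is the stabilizer of a subspace, then so is $w_m$. If $M$ is the stabilizer of a decomposition and $m\ge3$, then so is $x_{m-1}$. If $m=2$, then a Singer cycle of $\GL_2(q)$ is a derangement, since its square $w_2$ would fix both summands. In each case the two orders are coprime.

\medskip\noindent{\sl Orthogonal groups.}
Let $d\ge7$ and $m=\lfloor(d-1)/2\rfloor$. Semisimple elements supported on a nondegenerate subspace of dimension at most $2m$ lie in $\Omega_{2m+1}(q)$, so they are real.

Suppose that $M$ is the stabilizer of a decomposition into summands of dimension at least $4$. Take $x_m$, together with $x_{m-1}$ if $m>3$ and with $y_3$ if $m=3$. These have distinct prime orders greater than $b$. An invariant nondegenerate subspace of any of them lies in the fixed space or has dimension greater than $d/2$. So they are derangements.

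Now let $M$ be the stabilizer of a nondegenerate subspace $U$, with $\dim U\le d/2$. If $\dim U>d-2m$, then $x_m$ and $w_m$ are derangements of coprime orders.

Suppose that $\dim U=2$ and $d=2m+2$. The fixed planes of $x_m$ and $y_m$ have opposite types, so one of these elements is a derangement. If $d\equiv2\pmod4$, then $u_0$ is a second one. If $4\mid d$, then we take $x_{m+1}$ or $w_{m+1}$, according to the type of $V$. It is real, and its order is prime to $r_m$ and $r_{2m}$.

Finally, suppose that $\dim U=1$ and that we are not in case (iv). For $j\ge3$, each group $\Omega_{2j}^\pm(q)$ has two semisimple elements of coprime orders without eigenvalues $\pm1$. One is $x_j$ or $y_j$. The other is the product of generators of cyclic tori of orders $q^{j-1}\pm1$ and $q+1$ in $\SO^\mp_{2j-2}(q)\times\SO_2^-(q)$. Both generators have nontrivial spinor norm, and the order of their product divides $q^{2j-2}-1$, which is prime to $r_j$ and $r_{2j}$. If $4\mid d$, we take these two elements on $V$. If $d$ is odd, we take them on a hyperplane of type opposite to $U^\perp$. In both cases they are real derangements.
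\end{proof}

Theorem C now follows from Theorem \ref{odd} and Lemmas \ref{spor}, \ref{exc} and \ref{class}.

\section{Real Constituents and the Incidence Matrix}\label{sec:const}

From now on, $\cD$ is a symmetric design whose order $n$ is not a square, and $G\le\Aut(\cD)$. We fix a prime $p$ dividing $n$ to an odd power. Recall that $v$ is odd.

\begin{lem}\label{num}
We have $4n\le v+1$. If $p^i$ divides $v$, with $i\ge1$, then $p^{2i+1}$ divides $n$.
\end{lem}

\begin{proof}
From $\lambda(v-1)=k(k-1)$ we get $n(v-1)=k(v-k)\le(v^2-1)/4$. If $p\mid v$, then the $p$-adic valuations of $k$ and $v-k$ have odd sum. So they are different, and the smaller one is the valuation of $v$.
\end{proof}

Say that a permutation character is {\sl $p$-ramified} if $p$ has even ramification index in $\QQ(\chi)$ for every nontrivial real irreducible constituent $\chi$ of odd multiplicity. Such a character has no nontrivial rational constituent of odd multiplicity. The next lemma is the form in which we need the parity argument of \cite[Lemma 4.1]{GN}.

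\begin{lem}\label{parity}
Let $\theta$ be a $p$-ramified permutation character of odd degree. Then $\theta(x)$ is odd for every rational element $x$.
\end{lem}

\begin{proof}
Both the multiplicity of $\chi$ in $\theta$ and the integer $\chi(x)$ are constant on Galois orbits. An orbit of non-real characters has even length, and so does a nontrivial orbit of real characters of odd multiplicity. Hence $\theta(x)\equiv[\theta,1]\pmod2$. The same applies to $x=1$.
\end{proof}

We give two sources of $p$-ramified characters. The computations are in the spirit of the regulator constants of \cite{DD}. Let $H\le G$, let $F=\QQ$ or $\QQ_p$, and let $\chi$ be a real irreducible character of $H$. An endomorphism $\alpha$ of the $FH$-module $FX$ induces a linear map $\alpha_\chi$ on the multiplicity space of $\chi$. Put $\delta_\chi(\alpha)=\det\alpha_\chi$. The central idempotent $e_\chi$ acts as a symmetric matrix, and $\tr(\alpha_\chi^i)=\tr(\alpha^ie_\chi)/\chi(1)$ for all $i$. By Newton's identities,
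\begin{equation}\label{delta}
\delta_\chi(\alpha)\in F(\chi)\qquad\text{and}\qquad\delta_\chi(\alpha^\top)=\delta_\chi(\alpha).
\end{equation}

\begin{lem}\label{local}
Let $H\le G$. If $\ZZ_pX\cong\ZZ_pY$ as $\ZZ_pH$-modules, then $\pi_H$ is $p$-ramified.
\end{lem}

\begin{proof}
Let $C\colon\ZZ_pY\to\ZZ_pX$ be an isomorphism, and put $\alpha=CA$ and $\beta=CC^\top$. Then $\beta$ is an automorphism of $\ZZ_pX$, and $A^\top A=\alpha^\top\beta^{-1}\alpha$. Let $\chi\neq1$ be real, of odd multiplicity $m$. By \eqref{delta},
$$n^m=\delta_\chi(\alpha)^2\,\delta_\chi(\beta)^{-1}.$$
Since $\delta_\chi(\beta)$ is a unit, $n$ has even valuation in $\QQ_p(\chi)$. As $n$ has odd valuation in $\QQ_p$, the ramification index is even.
\end{proof}

\begin{lem}\label{product}
Suppose that $G$ contains $T^t$, with $t\ge2$, acting coordinatewise on $X=\Delta^t$, where $T$ is transitive on $\Delta$. Then the permutation character $\theta$ of $T$ on $\Delta$ is $p$-ramified.
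\end{lem}

\begin{proof}
Write $N=T_1\times\dots\times T_t$. Since $\pi$ is also the character on blocks, $N$ is transitive on $Y$, and $T_i$ has $|\Delta|^{t-1}$ orbits on $Y$. These orbits have equal length, because $T_i$ is normal in $N$. So a block stabilizer in $N$ meets each $T_i$ in a subgroup of index $|\Delta|$, and is the product of these intersections. Thus $Y=\Delta_1\times\dots\times\Delta_t$, where $\Delta_i$ is a transitive $T_i$-set of size $|\Delta|$.

Restricting $A$ to the vectors fixed by all $T_j$ with $j\neq i$ gives a $T_i$-map $A_i\colon\QQ\Delta\to\QQ\Delta_i$. It multiplies the all-one vector by $k$, and $A_i^\top A_i=n$ on the vectors of sum zero. Let $C=A_1\otimes\dots\otimes A_t$ and $\alpha=C^{-1}A$.

Let $\chi\neq1$ be a real constituent of $\theta$ of odd multiplicity $m$. Then $\psi=\chi\times\chi\times1\times\dots\times1$ has multiplicity $m^2$ in $\pi_N$. On the $\psi$-component we have $A^\top A=n$ and $C^\top C=n^2k^{2t-4}$. By \eqref{delta},
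$$\delta_\psi(\alpha)^2=(nk^{2t-4})^{-m^2}.$$
So $\sqrt n\in\QQ(\psi)=\QQ(\chi)$, and the result follows.
\end{proof}

\begin{pro}\label{noobs}
The group $G$ does not contain two real derangements of coprime orders, nor a rational derangement of odd prime order.
\end{pro}

\begin{proof}
The first claim follows from Theorem A. Let $x$ be a rational derangement of odd prime order. By Theorem A, this order is $p$. Choose a $p'$-element $y\in G$ inducing a generator of $\Aut(\langle x\rangle)$, and let $H=\langle x,y\rangle$.

A subgroup of $H$ containing $x$ fixes no point and no block. Any other subgroup of $H$ is cyclic, and so fixes equally many points and blocks. By Burnside's theorem on marks, $X$ and $Y$ are isomorphic $H$-sets. By Lemmas \ref{local} and \ref{parity}, $\pi(x)$ is odd, a contradiction.
\end{proof}

\section{Proof of Theorem B}

We keep the notation of Section \ref{sec:const}, and assume that $G$ is point-primitive of even order.

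Suppose that $G$ is affine. Since $v$ is odd, an involution fixing the zero vector inverts some nontrivial translation. This translation is a real derangement, so $v$ is a power of $p$ by Theorem A. This contradicts Lemma \ref{num}.

By Theorem \ref{odd}, the socle of $G$ is $T^t$, acting on $X=\Delta^t$. Let $M$ be a point stabilizer of $T$ on $\Delta$, and let $\theta=(1_M)^T$. We identify $x\in T$ with $(x,1,\dots,1)\in G$, so that $\pi(x)=\theta(x)|\Delta|^{t-1}$. By Proposition \ref{noobs}, we are in one of the six cases of Theorem C.

If $t=1$, let $M'$ be the stabilizer in $T$ of a block. Then $(1_{M'})^T=\theta$. In particular, $|M'|=|M|$, and $M$ and $M'$ meet the same classes of $T$. By Lemmas \ref{local} and \ref{product}, we have:
\begin{equation}\label{star}
\text{if $\theta$ is not $p$-ramified, then $t=1$ and $M'$ is not $T$-conjugate to $M$.}
\end{equation}

We start with the case that produces the projective spaces.

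\begin{pro}\label{parab}
In case {\rm(i)} of Theorem C, conclusion {\rm(i)} of Theorem B holds.
\end{pro}

\begin{proof}
Let $B\le M$ be a Borel subgroup with unipotent radical $U$, and let $W$ be the Weyl group. Every constituent of $\theta$ occurs in $(1_B)^T$.

Suppose first that $t=1$. Since $|T:M'|$ is prime to $\ell$, we may assume that $U\le M'$. By Harish-Chandra theory, $U$ and $B$ have the same fixed vectors in each constituent of $(1_B)^T$. So they have the same orbits on $Y$, whence $B\le M'$ and $M'$ is parabolic.

Let $W_I$ and $W_{I'}$ be the parabolic subgroups of $W$ corresponding to $M$ and $M'$. They have the same permutation character, by \cite[(68.24)]{CR}. So they have the same order, and a Coxeter element of $W_I$ lies in a conjugate of $W_{I'}$. It follows that $W_I$ and $W_{I'}$ are conjugate, and hence so are the Levi complements of $M$ and $M'$. By \cite{HL}, Harish-Chandra induction from a Levi subgroup does not depend on the parabolic subgroup, over any commutative ring in which $\ell$ is invertible. So if $p\neq\ell$, then $\ZZ_pX\cong\ZZ_pY$ as $T$-modules.

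Therefore, whatever $t$ is, $p\neq\ell$ implies that $\theta$ is $p$-ramified. By \cite[Theorem B]{GN}, every nontrivial transitive permutation character of a nonabelian simple group has a nontrivial real constituent of odd multiplicity. But the constituents of $(1_B)^T$ are rational if $T$ is linear, and have values in $\QQ(\sqrt2)$ if $\ell=2$; see \cite[\S8.4 and Theorem 9.3.5]{GP}. We conclude that $p=\ell$. By Theorem A, every real semisimple element of $T$ fixes an odd number of points of $\Delta$.

Suppose that $\ell=2$, and let $x\in T$ be real. The $2$-part of $x$ permutes the fixed points of its $2'$-part, which are odd in number. So $x$ has a fixed point. By \cite[Theorem 2.3]{GN}, the only nonabelian simple groups with a maximal subgroup of odd index meeting every real class are $M_{22}$, $M_{23}$ and $\PSL_d(q)$ with $d$ odd.

So in all cases $T=\PSL_d(q)$ with $d\ge3$. Let $m=\lfloor d/2\rfloor$. An element of order $q^m+1$ in $\Sp_{2m}(q)\le\SL_d(q)$ is real and semisimple, so it fixes a point of $\Delta$. It has no proper nonzero invariant subspace if $d$ is even. If $d$ is odd, it has only a $1$-space and a complementary hyperplane. Hence $d$ is odd, and we may identify $\Delta$ with the set of points of $\PG(d-1,q)$.

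Now $\theta-1_T$ is rational and irreducible. By \eqref{star} and the first part of the proof, $t=1$ and $M'$ is the stabilizer of a hyperplane. So $T$ has two orbits on $X\times Y$, and $\cD$ is the point--hyperplane design or its complement. Its order is $q^{d-2}$, so $q$ is not a square.
\end{proof}

\begin{proof}[Proof of Theorem B]
We go through the remaining cases of Theorem C.

\medskip\noindent{\sl Case} (ii).
The rational character of degree $m-1$ occurs exactly once in $\theta$. By \eqref{star}, $t=1$. Also $M'$ has two orbits on the $m$ letters, the shorter of length $j'$, say. Comparing indices gives $j'\le j$.

The subgroup $M$ contains an element with cycle lengths $(j,m-j)$ if $m$ is even, and $(j,1,m-j-1)$ if $m$ is odd. So does $M'$, whence $j'=j$, or else $j'=1<j$ and $m$ is odd. The second possibility fails, since $M$ then contains an element with cycle lengths $(j,2,m-j-2)$, which fixes no letter. So $j'=j$ and $M'$ is conjugate to $M$, contrary to \eqref{star}.

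\medskip\noindent{\sl Case} (iii).
The regular unipotent elements of $\SO_d(q)$ form a single class of that group. So they are rational elements of $T$. They have a single Jordan block, so they are derangements. By Lemma \ref{parity}, $\theta$ is not $p$-ramified, and therefore $t=1$.

Let $K$ be a maximal subgroup of $G$ containing the stabilizer of a block. Then $G=TK$ and $|G:K|$ is odd. A derangement on the cosets of $K$ fixes no block, and hence no point. By Proposition \ref{noobs} and Theorem C, either $T\cap K$ is conjugate to $M$, or $T$ is linear and $T\cap K$ is parabolic.

Suppose the latter. As $G$ is primitive on $\Delta$, it contains an element interchanging points and hyperplanes, and so does $K$. Then $T\cap K$ stabilizes a nested pair of subspaces of dimensions $i$ and $d-i$, for some $i$ with $0<i<d/2$. Its index is divisible by the number of $i$-subspaces of a $2i$-space. This number is congruent to $\binom{2i}{i}$ modulo $2$, so it is even, a contradiction. Hence $M'\le T\cap K$ is conjugate to $M$, contrary to \eqref{star}.

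\medskip\noindent{\sl Case} (iv).
The real unipotent element $u_0$ of Section \ref{sec:prim} is a derangement. Write $d=2m+2$. The elements $x_m$ and $w_m$ are real and semisimple. Their fixed points in $\Delta$ are the nonsingular $1$-spaces of one isometry type in their fixed planes. These planes have opposite types, so the two numbers of fixed points are $(q-1)/2$ and $(q+1)/2$, in some order. One of these numbers is even. By Theorem A, $p$ both equals $\ell$ and is different from $\ell$, which is absurd.

\medskip\noindent{\sl Case} (vi).
Here $\theta$ has a rational constituent of multiplicity one, of degree $10$, $21$ or $22$ (see \cite{At}). By \eqref{star}, $t=1$ and $M'$ is not conjugate to $M$. If $T=\PSL_2(11)$, then $v=11$ forces $k\in\{5,6\}$, and we obtain conclusion (ii) of Theorem B.

The group $M_{11}$ has one class of subgroups of index $11$. The group $M_{22}$ has one class of subgroups of index $77$, and one of index $231$, since $2^4{:}\Alt_6$ has no subgroup of index $3$. In $M_{23}$ there is one class of subgroups of index $23$. The maximal subgroup of index $1771$ is the only maximal subgroup of odd index with elements of order $15$, so it is determined by $\theta$.

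This leaves $T=M_{23}$ and $v=253$. As $M_{22}$ has no subgroup of index $11$, the groups $M$ and $M'$ are, in some order, the stabilizers of a pair and of a block of the Steiner system $S(4,7,23)$. The orbits of $M'$ on $X$ then have lengths $21$, $112$ and $120$. So $k$ or $v-k$ is one of these numbers. In no case does $252$ divide $k(v-k)$, a contradiction.

\medskip\noindent{\sl Case} (v).
The number $(q-1)/2$ is odd and prime to $|M|$. So each of its prime divisors is the order of a real derangement. By Theorem A, $(q-1)/2=p^h$ for some $h$, and $p$ is the only prime dividing $n$ to an odd power. Since $v=(qp^h)^t$, Lemma \ref{num} shows that $p^{2ht+1}$ divides $n$. As $p^h\geq5$, it also gives
$$12\le4p<(q/p^h)^t+1\le(11/5)^t+1.$$
Therefore $t\ge4$.

By Lemma \ref{product} and \cite[Theorem B]{GN}, the prime $p$ has even ramification index in $\QQ(\chi)$ for some irreducible character $\chi$ of $T$. Every element of $T$ of order divisible by $p$ is a real $p$-element. So the Galois automorphism that inverts the roots of unity of $p$-power order, and fixes those of order prime to $p$, fixes $\chi$. Hence the ramification index divides $p^{h-1}(p-1)/2$, and $p\equiv1\pmod4$. This is conclusion (iii).
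\end{proof}

Corollary D follows at once. For its last statement, note that $q^{d-2}$ is prime only when $d=3$ and $q$ is prime.

\end{document}
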